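\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lio}{\mathscr L}
\newcommand{\Lfield}{\mathbb L}
\newcommand{\Eset}{\mathcal E}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\btheta}{\boldsymbol\theta}

\title[Rational Maps Preserving Liouville Numbers]
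{A Short Proof of the Classification of Rational Maps Preserving
Liouville Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mahler's 1984 question on the analytic functions that preserve the set
$\Lio$ of Liouville numbers was recently answered by Marques. The
arithmetic half of his answer says that a nonconstant $R\in\R(X)$ sends
the Liouville numbers of an open interval into $\Q\cup\Lio$ exactly when
$R$ is defined over a certain field $\Lfield$. We give a short proof of
this theorem. We also prove its quantitative form, in which a Cantor set
of Liouville numbers is sent to irrationals of bounded irrationality
exponent, with a slightly smaller bound. No counting estimate or
nested-interval construction is needed. We apply Baire's theorem to one
Cantor set defined by continued fractions, and then interpolate $R$ near
finitely many fixed points.
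\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

The set $\Lio$ of \emph{Liouville numbers} consists of the real $\xi$
for which the inequality
\begin{equation}\label{eq:liouville}
 0<\abs{\xi-\frac pq}<q^{-N}
\end{equation}
has infinitely many rational solutions with $q\geq2$, whatever the
integer $N\geq1$. Maillet \cite{Maillet} showed that $\Lio$ is stable
under the nonconstant elements of $\Q(X)$. In 1984, Mahler \cite{Mahler}
asked for a description of the analytic functions that share this
property, and whether a transcendental entire function is among them.

Transcendental analytic functions can send large subclasses of $\Lio$
into $\Lio$ \cite{MarquesMoreira,MarquesSchleischitz}, and many $C^k$
and $C^\infty$ functions preserve all of $\Lio$
\cite{LelisMoreiraSilva,MarquesSmooth}. Mahler's question itself was
settled in two papers of Marques. The first \cite{MarquesI} shows that a
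real-analytic function preserving $\Lio$ is rational. The second
\cite{MarquesII} determines which real rational functions occur. The
purpose of this note is to give a simpler, self-contained proof of the
second result.

\subsection{The field of coefficients}

The answer involves the following notion from
\cite[Definition~1.1]{MarquesII}.

\begin{definition}\label{def:field}
Let $N\geq1$ be an integer. A real number $\alpha$ is
\emph{approximable to order $N$ on every scale} if, for some integer
$D\geq1$, each sufficiently large integer $H$ admits $p\in\Z$ and
$q\in\Z_{>0}$ with
\begin{equation}\label{eq:scale}
 q\leq H^D,\qquad \abs{\alpha-\frac pq}\leq(Hq)^{-N}.
\end{equation}
We write $\Lfield$ for the set of numbers that have this property for
all $N$.
\end{definition}

We shall see in Corollary~\ref{cor:sufficiency} that $\Lfield$ is a
field. Throughout, $\Eset:=\Q\cup\Lio$. A real rational function is
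always written as $R=P/Q$ with $P,Q\in\R[X]$ coprime and $Q$ monic, and
its domain is $D_R:=\{x\in\R:Q(x)\neq0\}$.

\subsection{The classification and its quantitative form}

The main theorem is \cite[Theorem~1.2]{MarquesII}.

\begin{theorem}[Classification]\label{thm:classification}
For a nonconstant $R\in\R(X)$, each of the following statements implies
the other two.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.7em]
\item $R\in\Lfield(X)$.
\item $R(\Lio\cap D_R)\subseteq\Eset$.
\item $R(\Lio\cap V)\subseteq\Eset$ for some nonempty open interval
      $V\subseteq D_R$.
\end{enumerate}
\end{theorem}

The difficult implication is
$\textup{(iii)}\Rightarrow\textup{(i)}$. As in \cite{MarquesII}, it
comes from a quantitative statement.

\begin{theorem}[Escape with bounded exponent]\label{thm:escape}
Let $R=P/Q$ be a nonconstant real rational function outside
$\Lfield(X)$. Put
\[
 d:=\max\{\deg P,\deg Q\},\qquad n:=\deg P+\deg Q+1,
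\]
and let $\nu$ be the least positive integer such that some coefficient
of $P$ or $Q$ is not approximable to order $\nu$ on every scale. Let
\[
 \tau>\nu(2nd+n+1).
\]
Then, for every nonempty open interval $V\subseteq D_R$, there are a
Cantor set $C\subseteq V\cap\Lio$ and an integer $b_0\geq2$ such that
\begin{equation}\label{eq:escape}
 \abs{R(\xi)-\frac ab}>b^{-\tau}
 \qquad(\xi\in C,\ a,b\in\Z,\ b\geq b_0).
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.3]{MarquesII}, where the exponent is
$10+2n(n-1)+\nu(2nd+n+2)$ with the same $\nu$. The criterion for
preserving $\Lio$ itself \cite[Corollary~1.4]{MarquesII} follows from
Theorem~\ref{thm:classification}.

\begin{corollary}[Preservation of $\Lio$]\label{cor:exact}
Let $R=P/Q$ be nonconstant, and let $U$ be $D_R$ or a nonempty open
interval in $D_R$. Then $R(\Lio\cap U)\subseteq\Lio$ if and only if
$P,Q\in\Lfield[X]$ and no polynomial $P-tQ$ with $t\in\Q$ has a zero in
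$\Lio\cap U$.
\end{corollary}

\subsection{Strategy and earlier methods}

To our knowledge, the only previous proof is the one in
\cite{MarquesII}. Its necessity part, in Sections~4--6 there, has four
components:
\begin{itemize}[leftmargin=2em]
\item an interpolation estimate that stays uniform as the nodes approach
      one another;
\item upper and lower counts of Farey fractions;
\item a two-height counting estimate near the graph of $R$, summed over
      dyadic blocks in two regimes;
\item a nested-interval construction that builds $\xi$ while excluding
      good approximations to $R(\xi)$, one range of denominators at a
      time.
\end{itemize}

We choose the target first. Continued fractions provide a Cantor set $K$
whose points all satisfy the lower bound required of $R(\xi)$ in
\eqref{eq:escape}. It remains to find Liouville numbers in $R^{-1}(K)$.
By Baire's theorem they are plentiful, unless some portion of
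$R^{-1}(K)$ stays at distance at least $q^{-A}$ from every $p/q$. In
that case $R(p/q)$ falls in a wide gap of $K$, and so it is very close
to a fraction of controlled denominator. This supplies rational points
near the graph of $R$ for \emph{every} large $q$, and near
\emph{fixed} abscissae. Interpolating through them shows that the
coefficients of $R$ are approximable to order $\nu$ on every scale,
which is a contradiction. The last three components above are thus not
needed. Since the nodes stay apart, the first reduces to the
invertibility of one linear system.

Several ingredients are borrowed. The idea of recovering the
coefficients from $n$ rational points with comparable denominators, and
the way denominators are cleared in Lemma~\ref{lem:interpolation}, are
due to Marques \cite[Lemma~4.1 and Proposition~5.3]{MarquesII}.
Section~\ref{sec:scales} merges his arguments for simultaneous
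approximation, field structure and sufficiency
\cite[Sections~2--3]{MarquesII} into one proposition. It rests on
Maillet's height argument and on the familiar fact that a syndetic set
meets every thick set (see \cite{Furstenberg}). Fields defined by common
scales of approximation appear in \cite{KTWfields}. Baire's theorem was
applied to Liouville numbers by Erd\H{o}s \cite{Erdos}, and later in
\cite{AlniacikSaias,KTWSchanuel}. Those papers use it on intervals to
make the image of a Liouville number Liouville, whereas we use it on a
Cantor set for the opposite purpose. Bounding an irrationality exponent
by restricting partial quotients is classical; see \cite{Khinchin}.

\section{Good scales and sufficiency}\label{sec:scales}

\noindent\textbf{Notation and conventions.}
A \emph{fraction} $a/b$ has $a\in\Z$ and $b\in\Z_{>0}$, and need not be
reduced. A \emph{Cantor set} is a nonempty compact subset of $\R$ with
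empty interior and no isolated point. Vectors carry the sup norm. The
constants implied by $\ll$ may depend on the data fixed beforehand, but
never on the scales $T,H,q$ or on the fractions chosen at those scales.

\medskip
For $\alpha\in\R$ and an integer $N\geq1$, define the set of
\emph{good scales}
\[
 G_N(\alpha):=\bigl\{T\in\Z_{\geq2}:
 |\alpha-a/b|\leq T^{-N}\text{ for some fraction with }b\leq T\bigr\}.
\]
For $\balpha=(\alpha_1,\ldots,\alpha_m)$, put
$G_N(\balpha):=\bigcap_iG_N(\alpha_i)$. Keeping the same fractions, we
see that
\begin{equation}\label{eq:thick}
 T\in G_{ND}(\balpha)\quad\Longrightarrow\quad
 [T,T^D]\cap\Z\subseteq G_N(\balpha).
\end{equation}
A set of integers has \emph{polynomial gaps} if, for some integer
$D\geq1$, it meets $[H,H^D]$ for all large integers $H$.

\begin{lemma}\label{lem:scales}
A real number $\alpha$ lies in $\Eset$ if and only if every
$G_N(\alpha)$ is unbounded. It lies in $\Lfield$ if and only if every
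$G_N(\alpha)$ has polynomial gaps.
\end{lemma}

\begin{proof}
If $\alpha\in\Q$, then $G_N(\alpha)$ contains all large integers. If
$\alpha\in\Lio$, it contains the denominators in \eqref{eq:liouville}.
Conversely, let $\alpha$ be irrational with every $G_N(\alpha)$
unbounded. As $T\to\infty$ in $G_N(\alpha)$, the corresponding fractions
tend to $\alpha$ and satisfy $0<|\alpha-a/b|\leq b^{-N}$. Since $N$ is
arbitrary, $\alpha\in\Lio$.

If \eqref{eq:scale} holds, then $Hq\in G_N(\alpha)\cap[H,H^{D+1}]$.
Conversely, a fraction $a/b$ corresponding to
$T\in G_{2N}(\alpha)\cap[H,H^D]$ has $b\leq H^D$ and
$|\alpha-a/b|\leq T^{-2N}\leq(Hb)^{-N}$.
\end{proof}

\begin{proposition}[Rational operations]\label{prop:operations}
Let $\balpha\in\R^m$ with $\alpha_2,\ldots,\alpha_m\in\Lfield$. Let
$g=g_1/g_2$, where $g_1,g_2\in\Z[X_1,\ldots,X_m]$ and
$g_2(\balpha)\neq0$. If $\alpha_1\in\Eset$, then $g(\balpha)\in\Eset$.
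If $\alpha_1\in\Lfield$, then $g(\balpha)\in\Lfield$.
\end{proposition}

\begin{proof}
Let \emph{ample} mean ``unbounded'' in the first case and ``with
polynomial gaps'' in the second. In both cases we have the following
principle: if $G$ is ample, $D$ is fixed, and $G'$ meets $[T,T^D]$ for
all large $T\in G$, then $G'$ is ample.

We show by induction on $j$ that $G_N(\alpha_1,\ldots,\alpha_j)$ is
ample for every $N$. For $j=1$ this is Lemma~\ref{lem:scales}. Given
$j<m$ and $N$, the same lemma provides $D$ such that
$G_N(\alpha_{j+1})$ meets $[T,T^D]$ for all large $T$. When
$T\in G_{ND}(\alpha_1,\ldots,\alpha_j)$, the points of this intersection
lie in $G_N(\alpha_1,\ldots,\alpha_{j+1})$ by \eqref{eq:thick}. The
principle completes the induction.

Now let $e$ bound the degrees of $g_1$ and $g_2$, and put $D=me+1$. Take
a large $T\in G_{ND+1}(\balpha)$, with corresponding fractions
$\mathbf r=(a_i/b_i)_i$. Multiplying $g_1(\mathbf r)$ and
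$g_2(\mathbf r)$ by $(b_1\cdots b_m)^e$ writes $g(\mathbf r)$ as a
fraction with denominator $\ll T^{D-1}$. Since $g$ is Lipschitz near
$\balpha$, we also have $|g(\balpha)-g(\mathbf r)|\ll T^{-ND-1}$. Hence
$T^D\in G_N(g(\balpha))$ once $T$ is large. By the principle, every
$G_N(g(\balpha))$ is ample, and Lemma~\ref{lem:scales} applies.
\end{proof}

\begin{corollary}[Sufficiency]\label{cor:sufficiency}
The set $\Lfield$ is a field. If $R=P/Q\in\Lfield(X)$, then
$P,Q\in\Lfield[X]$ and $R(\Lio\cap D_R)\subseteq\Eset$.
\end{corollary}

\begin{proof}
Clearly $\Q\subseteq\Lfield$, and the second case of
Proposition~\ref{prop:operations} gives closure under the field
operations. Coprimality of polynomials is unaffected by extending the
field, so $R\in\Lfield(X)$ implies $P,Q\in\Lfield[X]$. For
$\xi\in\Lio\cap D_R$, apply the first case to $P(\xi)/Q(\xi)$, with
$\alpha_1=\xi$ and with the coefficients of $P$ and $Q$ as the remaining
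coordinates.
\end{proof}

\section{A Cantor set of targets}\label{sec:cantor}

\subsection{The set and its gaps}

We use the following standard facts on continued fractions
\cite{Khinchin}. If $y=[c_0;c_1,c_2,\ldots]$ has convergents $u_k/v_k$,
then, whenever $c_{k+1}$ exists,
\begin{equation}\label{eq:cf}
 c_{k+1}v_k\leq v_{k+1}\leq2c_{k+1}v_k,\qquad
 \frac1{2v_{k+1}}<|v_ky-u_k|\leq\frac1{v_{k+1}}.
\end{equation}
Let $y$ be irrational. All real numbers close enough to $y$ share any
prescribed number of its initial partial quotients. Moreover,
$|by-a|\geq|v_ky-u_k|$ for all integers $a,b$ with $1\leq b<v_{k+1}$.
Together with \eqref{eq:cf}, this gives
\begin{equation}\label{eq:lower}
 \abs{y-\frac ab}>\frac1{4c_{k+1}b^2}\qquad(v_k\leq b<v_{k+1}).
\end{equation}

\begin{lemma}\label{lem:cantor}
Let $\sigma>2$. Every nonempty open interval $W$ contains a Cantor set
$K$, with a dense subset $K_0$, having the following properties.
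\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.7em]
\item There is $b_*$ such that $|y-a/b|>\frac14b^{-\sigma}$ for all
      $y\in K$ and all fractions with $b\geq b_*$.
\item If $y\in K_0$, then every real $z\notin K$ sufficiently close to
      $y$ admits a fraction $a/b$ with
      \[
       |z-a/b|\leq b^{-\sigma},\qquad
       \tfrac12\dist(z,K)\leq b^{-2}\leq8|z-y|.
      \]
\end{enumerate}
\end{lemma}

\begin{proof}
Take an initial segment $c_0,\ldots,c_l$ of the expansion of an
irrational point of $W$. Choose it so long that $v_l^{\sigma-2}\geq2$
and that every number whose expansion begins with it lies in $W$. Let
$K$ consist of the irrationals whose expansion begins with this segment
and satisfies
\begin{equation}\label{eq:rule}
 c_{k+1}\leq v_k^{\sigma-2}\qquad(k\geq l).
\end{equation}
At each step there are finitely many choices, and at least two, so $K$
is a Cantor set. The choice $c_{k+1}=1$ is always allowed. Hence the set
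$K_0$ of points of $K$ whose partial quotients are eventually $1$ is
dense in $K$. Property (a), with $b_*=v_l$, follows from
\eqref{eq:lower} and \eqref{eq:rule}.

For (b), we may assume that the expansion of $z$ begins with
$c_0,\ldots,c_l$. Since $z\notin K$, there is a first $k\geq l$ at which
this expansion either ends or violates \eqref{eq:rule}. Let $a/b$ be the
$k$th convergent of $z$. If the expansion ends, then $z=a/b$. Otherwise
\eqref{eq:cf} gives $|z-a/b|\leq1/(c_{k+1}b^2)<b^{-\sigma}$.

Continuing the partial quotients $c_0,\ldots,c_k$ of $z$ by
$1,1,\ldots$ produces a point of $K$ within $b^{-2}$ of $a/b$. Thus
$\dist(z,K)\leq2b^{-2}$.

Finally, as $z\to y$, the expansions of $z$ and $y$ agree to more and
more places, so $k\to\infty$ and $b\to\infty$. The partial quotients of
$y$ are eventually $1$. For $z$ close enough to $y$, inequality
\eqref{eq:lower} therefore yields
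\[
 |z-y|\geq\abs{y-\frac ab}-\abs{z-\frac ab}
 >\frac1{4b^2}-\frac1{b^{\sigma}}\geq\frac1{8b^2}.\qedhere
\]
\end{proof}

\subsection{A Baire alternative}

We use Baire's theorem in this form: a countable intersection of dense,
relatively open subsets of a Cantor set contains a Cantor set. Indeed,
the intersection is a dense $G_\delta$. It is therefore a nonempty
Polish space without isolated points, and every such space contains a
Cantor set \cite[Theorems~3.11, 6.2 and~8.4]{Kechris}.

\begin{proposition}\label{prop:baire}
Let $f:I\to\R$ be bi-Lipschitz on a nonempty open interval $I$, let
$\sigma>2$, and let $K\subseteq f(I)$ be given by
Lemma~\ref{lem:cantor}. Suppose that $\Lio\cap f^{-1}(K)$ contains no
Cantor set. Then there are an integer $A\geq1$ and an infinite set
$S\subseteq I$ with the following property. For each $x\in S$ and every
sufficiently large integer $q$, there is a fraction $a/b$ such that,
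with $p=\lfloor qx\rfloor$,
\begin{equation}\label{eq:near-graph}
 \abs{f\Bigl(\frac pq\Bigr)-\frac ab}\leq b^{-\sigma},
 \qquad q^{1/2}\ll b<q^A.
\end{equation}
\end{proposition}

\begin{proof}
The set $F=f^{-1}(K)$ is a Cantor set. We have
$\Lio=\bigcap_{A\geq1}U_A$, where
\[
 U_A:=\bigcup_{q\geq2}\ \bigcup_{p\in\Z}
 \bigl\{t\in\R:0<|t-p/q|<q^{-A}\bigr\}
\]
is open. By Baire's theorem and the hypothesis, some $U_A\cap F$ is not
dense in $F$. So there is an open interval $J\subseteq I$ that meets $F$
but not $U_A\cap F$. Put $S=J\cap f^{-1}(K_0)$. This set is infinite,
because $f^{-1}(K_0)$ is dense in $F$ and $F$ has no isolated point.

Fix $x\in S$. For large $q$, the open interval with center $p/q$ and
radius $q^{-A}$ lies in $J$. Apart from its center it also lies in
$U_A$, so it contains at most one point of $F$. As $F$ has no isolated
point, it contains none. Therefore
\[
 \dist(p/q,F)\geq q^{-A},\qquad |p/q-x|\leq q^{-1}.
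\]
Since $f$ is bi-Lipschitz, the points $z=f(p/q)$ and $y=f(x)\in K_0$
satisfy $\dist(z,K)\gg q^{-A}$ and $|z-y|\ll q^{-1}$. For large $q$,
Lemma~\ref{lem:cantor}(b) gives a fraction with
$|z-a/b|\leq b^{-\sigma}$ and $q\ll b^2\ll q^A$. This implies
\eqref{eq:near-graph}.
\end{proof}

\section{Interpolation and classification}\label{sec:classification}

Let $R=P/Q$ be nonconstant, and define $d$ and $n$ as in
Theorem~\ref{thm:escape}. Let $\btheta\in\R^n$ list the coefficients of
$P$ and $Q$, omitting the leading coefficient $1$ of $Q$.

\begin{lemma}[Interpolation near fixed nodes]\label{lem:interpolation}
Fix distinct points $x_1,\ldots,x_n\in D_R$. If the rational points
$(p_i/q,\,a_i/b_i)$ are sufficiently close to $(x_i,R(x_i))$ for
$1\leq i\leq n$, then there are $\mathbf w\in\Z^n$ and $h\in\Z_{>0}$
with
\[
 h\ll q^{nd}b_1\cdots b_n,\qquad
 \norm{\btheta-\frac{\mathbf w}h}
 \ll\max_i\abs{R\Bigl(\frac{p_i}q\Bigr)-\frac{a_i}{b_i}}.
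\]
\end{lemma}

\begin{proof}
Let $\widehat P$ be an unknown polynomial of degree at most $\deg P$,
and $\widehat Q$ an unknown monic polynomial of degree $\deg Q$. For
$\mathbf t,\mathbf y\in\R^n$, the conditions
\begin{equation}\label{eq:system}
 \widehat P(t_i)=y_i\widehat Q(t_i)\qquad(1\leq i\leq n)
\end{equation}
are $n$ linear equations in the $n$ unknown coefficients. Whenever
$y_i=R(t_i)$ for all $i$, the vector $\btheta$ is a solution.

At $(t_i,y_i)=(x_i,R(x_i))$ there is no other solution. Indeed,
$\widehat PQ-P\widehat Q$ then has $n$ zeros and degree less than $n$,
so it vanishes. Coprimality gives $Q\mid\widehat Q$, whence
$\widehat Q=Q$ and $\widehat P=P$. The determinant of \eqref{eq:system}
is thus nonzero at this point. By Cramer's rule, on a small ball around
it the system has a unique solution $\Phi(\mathbf t,\mathbf y)$, and
$\Phi$ is Lipschitz. Consequently, on a smaller ball,
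\[
 \norm{\btheta-\Phi(\mathbf t,\mathbf y)}
 =\norm{\Phi\bigl(\mathbf t,(R(t_i))_i\bigr)-\Phi(\mathbf t,\mathbf y)}
 \ll\max_i|R(t_i)-y_i|.
\]

Take $t_i=p_i/q$ and $y_i=a_i/b_i$, and multiply the $i$th equation by
$q^db_i$. The system now has integer entries, and the absolute value $h$
of its determinant satisfies $0<h\ll q^{nd}b_1\cdots b_n$. Cramer's rule
shows that $\mathbf w:=h\,\Phi(\mathbf t,\mathbf y)$ lies in $\Z^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
Put $\kappa=2nd+n+1$, and fix $\sigma$ with $\nu\kappa<\sigma<\tau$. In
particular, $\sigma>2$. Since $R'$ has only finitely many zeros, $R$ is
bi-Lipschitz on some nonempty open interval $I\subseteq V$. Let
$f=R|_I$, and take $K\subseteq f(I)$ from Lemma~\ref{lem:cantor}. If
$\Lio\cap f^{-1}(K)$ contains a Cantor set $C$, then \eqref{eq:escape}
follows from Lemma~\ref{lem:cantor}(a), because
$\frac14b^{-\sigma}\geq b^{-\tau}$ for large $b$.

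Suppose that it contains none. Let $A$ and $S$ be given by
Proposition~\ref{prop:baire}, and fix $2n^2A$ distinct points
$x_i\in S$. Let $H$ be any sufficiently large integer, and put
$q=H^{2n}$ and $p_i=\lfloor qx_i\rfloor$. We obtain fractions $a_i/b_i$
with
\[
 \abs{R\Bigl(\frac{p_i}q\Bigr)-\frac{a_i}{b_i}}\leq b_i^{-\sigma},
 \qquad H^n\ll b_i<H^{2nA}.
\]
In particular, $(p_i/q,a_i/b_i)\to(x_i,R(x_i))$ as $H\to\infty$.

By the pigeonhole principle, one of the $2nA$ ranges $[H^j,H^{j+1})$,
$0\leq j<2nA$, contains $b_i$ for at least $n$ indices $i$. Keep $n$
such indices, and let $B$ be the least of the corresponding $b_i$. Since
$H^n\ll B$, we have
\[
 q\ll B^2,\qquad H\prod_ib_i\leq H^nB^n\ll B^{n+1}.
\]
Apply Lemma~\ref{lem:interpolation} to these $n$ indices. They may vary
with $H$, but there are only finitely many possible choices, so the
constants and thresholds can be taken independent of $H$. We get
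$\mathbf w\in\Z^n$ and $h\geq1$ with
\[
 Hh\ll B^{\kappa},\qquad
 \norm{\btheta-\mathbf w/h}\ll B^{-\sigma}.
\]
Now $B<H^{2nA}$, $\sigma>\nu\kappa$, and $B\to\infty$ with $H$. Hence,
for every sufficiently large $H$,
\[
 h\leq H^{2nA\kappa},\qquad
 \norm{\btheta-\mathbf w/h}\leq(Hh)^{-\nu}.
\]
So all coefficients of $P$ and $Q$ are approximable to order $\nu$ on
every scale. This contradicts the definition of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Corollary~\ref{cor:sufficiency} gives
$\textup{(i)}\Rightarrow\textup{(ii)}$, and
$\textup{(ii)}\Rightarrow\textup{(iii)}$ is trivial. If (i) fails, then
by Theorem~\ref{thm:escape} every nonempty open interval
$V\subseteq D_R$ contains a Liouville number $\xi$ satisfying
\eqref{eq:escape}. That inequality shows that $R(\xi)\notin\Lio$. It
also shows that $R(\xi)\notin\Q$, since $a/b$ need not be reduced. Thus
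(iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The inclusion $R(\Lio\cap U)\subseteq\Lio$ says that $R(\Lio\cap U)$
lies in $\Eset$ and misses $\Q$. By Theorem~\ref{thm:classification} and
Corollary~\ref{cor:sufficiency}, the first condition means that
$P,Q\in\Lfield[X]$. Since $Q$ has no zero in $U$, the second is the
stated condition on the polynomials $P-tQ$.
\end{proof}

\section{Scope of the argument}\label{sec:scope}

The rationality of $R$ enters the proof of necessity in an essential way
only through Lemma~\ref{lem:interpolation}. Every bi-Lipschitz map
$f:I\to\R$ with $f(\Lio\cap I)\subseteq\Eset$ satisfies the hypothesis
of Proposition~\ref{prop:baire} for all $\sigma>2$, because $K$ is
disjoint from $\Eset$. The graph of any such map therefore has rational
points nearby on every scale, in the sense of \eqref{eq:near-graph}.

We have not revisited the examples in \cite[Sections~8--9]{MarquesII} of
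monomials with transcendental coefficients that preserve $\Lio$. They
are applications of the classification and play no part in its proof.

\subsection*{A further question}
The exponent in Theorem~\ref{thm:escape} must depend on $R$, even for
translations \cite[Proposition~10.1]{MarquesII}. We do not know whether
the factor $2nd+n+1$ can be replaced by an absolute constant.

\end{document}
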